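# The $p$-Sidon problem for integers with prescribed prime factors

Claude

*Autonomous unpublished manuscript*

## Summary

This paper shows that a trigonometric polynomial whose frequencies lie in a finitely generated multiplicative semigroup cannot be flat. The model case is the Furstenberg set $\{2^m3^n\}$. A martingale decomposition by valuations, which Chang [C] used for the sum-product problem, bounds the $L^q$ norms of such polynomials from above. We use it to bound their maximum from below.

We prove that every such semigroup of positive integers is a $p$-Sidon set for some $p<2$ (Theorem 1). For the Furstenberg set every $p>16/9$ is admissible, while no $p<4/3$ is. For frequencies $2^m3^n\le X$ we also obtain the critical exponent $4/3$, with a loss of only a power of $\log\log X$ (Theorem 2).

## Introduction

Let $S=\{\ell_1,\dots,\ell_r\}$ be a set of primes, and put

$$\Lambda_S\equiv\{\ell_1^{n_1}\cdots\ell_r^{n_r}\mid n_i\ge0\}.\tag{0.1}$$

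A *$\Lambda$-polynomial* is a finite sum

$$f(x)=\sum_{\lambda\in\Lambda}a_\lambda e(\lambda x),\qquad e(x)=e^{2\pi ix},\quad x\in\mathbb T=\mathbb R/\mathbb Z.\tag{0.2}$$

The set $\Lambda$ is *$p$-Sidon* [E-R] if all $\Lambda$-polynomials satisfy

$$\|\hat f\|_p\equiv\Big(\sum|a_\lambda|^p\Big)^{1/p}\le C\|f\|_\infty.\tag{0.3}$$

Every set is $2$-Sidon, and a geometric progression is $1$-Sidon. The *sum* of $r$ independent sets is $\frac{2r}{r+1}$-Sidon ([Li], [J-W]). The set $\Lambda_S$ is instead a *product* of $r$ geometric progressions. The harmonic analysis of the first nontrivial case, $S=\{2,3\}$, has been studied by Fan, Queffélec and Queffélec ([F-Q-Q1], [F-Q-Q2]). As far as we know, the following question was open for every $r\ge2$.

**Problem.** *Is $\Lambda_S$ a $p$-Sidon set for some $p<2$?*

The known results concern other norms. Gundy and Varopoulos [G-V] showed that $\Lambda_S$ is a $\Lambda(q)$ set for all finite $q$. An explicit form follows from [C, Proposition 8].

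**Theorem (Gundy–Varopoulos, Chang).** *For every $\Lambda_S$-polynomial and every integer $h\ge1$,*

$$\|f\|_{2h}^2\le(2h^2-h)^r\|f\|_2^2.\tag{0.4}$$

Call $\Lambda$ *$p$-Rider* if (0.3) holds with $\|f\|_\infty$ replaced by its average over all sign changes of the coefficients. Call a set *quasi-independent* if it satisfies no nontrivial linear relation with coefficients $0,\pm1$.

**Theorem (Rodríguez-Piazza [Ro]).** *For $1\le p<2$, a set is $p$-Rider if and only if each finite subset $A$ contains a quasi-independent set of size at least $c|A|^{2/p-1}$.*

Numbers with distinct $\ell$-adic valuations are quasi-independent, so $\Lambda_S$ is $\frac{2r}{r+1}$-Rider. To pass from random signs to arbitrary signs one has the following result.

**Theorem (Lefèvre–Rodríguez-Piazza [L-R]).** *If $p<4/3$, every $p$-Rider set is $p'$-Sidon for all $p'>p/(2-p)$.*

This stops just short of the Furstenberg set, and says nothing for any $r\ge2$.

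Our first theorem answers the Problem, in a one-sided form. Write

$$\|f\|_+\equiv\max_x\operatorname{Re}f(x)\le\|f\|_\infty.\tag{0.5}$$

**Theorem 1.** *Let $|S|=r$ and $p>4r^2/(2r^2+1)$. Then every $\Lambda_S$-polynomial satisfies*

$$\|\hat f\|_p\le C(S,p)\|f\|_+.\tag{0.6}$$

*In particular, $\{2^m3^n\}$ is $p$-Sidon for all $p>16/9$.*

The approach is to split $f=\sum f_m$ by the valuation of the frequencies at one prime, as in [C]. The $f_m$ are martingale differences, and a Riesz product pushes them all in the same direction. The danger is that pushing some of the $f_m$ makes the others small. We exclude this by proving that the square function is very concentrated. This requires extending (0.4) to the frequencies $\lambda\pm\lambda'$ (Proposition 5). Estimates for coincidences of frequencies play a similar role in the work of Bilyk and Lacey [B-L] on Haar sums.

For two primes, the same decomposition nearly gives the best exponent.

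**Theorem 2.** *Let $\ell\ne\ell'$ be primes and $M\ge3$. If the frequencies of $f$ lie in $\{\ell^m\ell'^{\,n}\mid0\le m,n\le M\}$, then*

$$\|\hat f\|_{4/3}\le C(\ell,\ell')(\log M)^{11}\|f\|_+.\tag{0.7}$$

*Remark 2.1.* Suppose that $f$ has $N$ coefficients of modulus one and that $M\le\exp(N^{o(1)})$. Then (0.7) gives $\|f\|_\infty\ge N^{3/4-o(1)}$, and the exponent $3/4$ is best possible. We have not removed the dependence on $M$. So the infimum of the admissible $p$ for the whole Furstenberg set is shown only to lie in $[4/3,16/9]$.

In Section 1 we prove Theorem 1. In Section 2 we count sums of two powers in residue classes and prove Theorem 2. In Section 3 we recall the example that limits both results.

*Notation.* We write $v_\ell$ for the $\ell$-adic valuation and $|B|$ for the measure of $B\subset\mathbb T$. Constants $c,C$ may depend on $S$ and on the exponents in the statement being proved.

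## 1. Proof of Theorem 1

Throughout this section $q\ge4$ is an even integer. We begin with two standard lemmas. The first is the smoothness of $L^q$, in the form used by Rio [Ri]. The second is Chang's decomposition, with the constant that smoothness provides.

**Lemma 3.** *Let $F,G$ be trigonometric polynomials on a torus with $\int|F|^{q-2}\overline FG=0$. Then*

$$\|F+G\|_q^2\le\|F\|_q^2+(q-1)\|G\|_q^2.\tag{1.1}$$

*Proof.* We may assume $F\ne0$. Then $\psi(t)=\int|F+tG|^q$ is positive, and $\psi'(0)=0$. By Hölder's inequality,

$$\psi''\le q(q-1)\int|F+tG|^{q-2}|G|^2\le q(q-1)\psi^{1-2/q}\|G\|_q^2.$$

Hence $(\psi^{2/q})''\le\frac2q\psi^{2/q-1}\psi''\le2(q-1)\|G\|_q^2$. Integrate twice. ∎

**Lemma 4.** *Let $F=\sum_jF_j$ be a finite sum of trigonometric polynomials.*

(i) *Suppose that, in one fixed variable of a torus, all frequencies of $F_j$ have $\ell$-adic valuation $j$. Then $\|F\|_q^2\le q\sum\|F_j\|_q^2$.*

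(ii) *Suppose that all frequencies $n\in\mathbb Z$ of $F_j$ satisfy $2^j\le|n|<2^{j+1}$. Then $\|F\|_q^2\le Cq\log q\sum\|F_j\|_q^2$.*

*Proof.* (i) Let $H=\sum_{i>j}F_i$. The frequencies of $|H|^{q-2}\overline H$ are divisible by $\ell^{j+1}$, and those of $F_j$ are not. So Lemma 3 applies to $H$ and $F_j$. Add the pieces in decreasing order of $j$.

(ii) Restrict $j$ to one residue class modulo $t=\lceil\log_2q\rceil+1$, and let $H$ be the sum of the pieces of that class that precede $F_j$. The frequencies of $|H|^{q-2}\overline H$ are smaller than $2^j$ in absolute value, so Lemma 3 applies again. Combine the $t$ classes by the Cauchy–Schwarz inequality. ∎

Fix $\ell\in S$. For a $\Lambda_S$-polynomial $f$, define its *rows* by

$$f_m(x)\equiv\sum_{v_\ell(\lambda)=m}a_\lambda e(\lambda x).\tag{1.2}$$

Repeated use of Lemma 4 (i) gives

$$\|f\|_q\le q^{r/2}\|f\|_2,\qquad\|f_m\|_q\le q^{(r-1)/2}\|f_m\|_2.\tag{1.3}$$

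Since $\operatorname{Re}f$ has mean zero, the case $q=4$ and Hölder's inequality imply

$$\|f\|_+\ge\tfrac12\|\operatorname{Re}f\|_1\ge c\|f\|_2.\tag{1.4}$$

The main estimate is an analogue of (1.3) for pairs of frequencies from the same row.

**Proposition 5.** *Fix a sign $\pm$. Let $P$ be a finite set of pairs $(\lambda,\lambda')\in\Lambda_S^2$ with $v_\ell(\lambda)=v_\ell(\lambda')$ and $\lambda\pm\lambda'\ne0$. Then, for all complex coefficients,*

$$\Big\|\sum_Pc_{\lambda,\lambda'}\,e((\lambda\pm\lambda')x)\Big\|_q\le Cq^r(\log q)^C\Big(\sum_P|c_{\lambda,\lambda'}|^2\Big)^{1/2}.\tag{1.5}$$

The valuations of $\lambda\pm\lambda'$ do not determine the pair. The next theorem shows that, together with the size of $\lambda\pm\lambda'$, they come close enough. It is the two-term case of [Ev, Theorem 2], and goes back to work of Mahler and Ridout.

**Theorem (Evertse).** *For every $\delta>0$ there is $c=c(S,\delta)>0$ with the following property. If $u,u'\in\Lambda_S$ are coprime and $u\pm u'\ne0$, then the largest divisor of $u\pm u'$ that is prime to every element of $S$ is at least $c\max(u,u')^{1-\delta}$.*

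*Proof of Proposition 5.* Take $\delta=1/(20r)$. For a pair in $P$ write

$$\lambda=gu,\quad\lambda'=gu',\quad(u,u')=1,\quad X=\max(u,u'),\quad|u\pm u'|=wz,$$

where $w\in\Lambda_S$ and $z$ is prime to $S$. Then

$$cX^{1-\delta}\le z\le wz\le2X.\tag{1.6}$$

Apply Lemma 4 (i) at each prime of $S$, and then Lemma 4 (ii). At the cost of a factor $Cq^{(r+1)/2}(\log q)^{1/2}$, we are reduced to a *cell* of pairs on which

- the number $s=gw$ is constant;
- $|\lambda\pm\lambda'|$ lies in a fixed dyadic interval, so that $Z\le z<2Z$ for a fixed $Z$.

It remains to prove (1.5) on each cell, with $q^{(r-1)/2}$ in place of $q^r$. Let $C_0\ge4$ be a large constant depending on $S$.

*Case 1: $Z\le q^{C_0}$.* By (1.6), there are at most $C(\log q)^C$ possibilities for $(u,u')$. Each determines $w$, hence $g=s/w$, hence the pair. The Cauchy–Schwarz inequality finishes this case.

*Case 2: $Z>q^{C_0}$.* If $C_0$ is large enough, (1.6) gives

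$$Z/2\le X\le Z^{3/2},\qquad w\le Z^{2\delta}.\tag{1.7}$$

Round the exponent of each $\ell_i$ in $u$ down to a multiple of $\lfloor\delta\log Z/\log\ell_i\rfloor$. This produces a divisor $u_0$ of $u$ with $u/u_0\le Z^{r\delta}$. By (1.7), the number of possibilities for $u_0$ is bounded. Define $u_0'$ from $u'$ in the same way.

Divide the cell into *classes* according to $u_0$, $u_0'$, the signs of the differences $v_{\ell_i}(\lambda)-v_{\ell_i}(\lambda')$, and which of $u,u'$ is larger. There are boundedly many classes, so it suffices to treat one. We assume $u>u'$, the other case being symmetric.

Let

$$W=\prod_i\ell_i^{\lfloor2\delta\log Z/\log\ell_i\rfloor}\le Z^{2r\delta}.$$

Every $w$ that occurs divides $W$. Therefore

$$\lambda=\frac sW\,u_0\,a,\qquad\lambda'=\frac sW\,u_0'\,b,\tag{1.8}$$

where $a=\frac Ww\cdot\frac u{u_0}$ and $b=\frac Ww\cdot\frac{u'}{u_0'}$ are positive integers of size at most $Z^{3r\delta}\le Z^{1/4}$. Moreover

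$$(u_0,u_0')=1,\qquad u_0\ge\tfrac12Z^{1-r\delta}>qZ^{1/4}.$$

Suppose that $q$ pairs from the class satisfy $\sum_j\epsilon_j(\lambda_j\pm\lambda_j')=0$, with $\epsilon_j=\pm1$. By (1.8), $u_0$ divides $\sum\epsilon_jb_j$, which has absolute value less than $u_0$. Thus

$$\sum\epsilon_j\lambda_j'=0\qquad\text{and}\qquad\sum\epsilon_j\lambda_j=0.$$

Expanding the $q$-th powers, we conclude that, with sums over the class,

$$\Big\|\sum c_{\lambda,\lambda'}e((\lambda\pm\lambda')x)\Big\|_{L^q(\mathbb T)}=\Big\|\sum c_{\lambda,\lambda'}e(\lambda x\pm\lambda'y)\Big\|_{L^q(\mathbb T^2)}.\tag{1.9}$$

We can now use the valuations of $\lambda$ and $\lambda'$ separately. Choose a prime $\ell_*$ dividing $u$. The same choice works throughout the class. For each $\ell_i\ne\ell_*$, apply Lemma 4 (i) to the right side of (1.9), in the variable $x$ if $v_{\ell_i}(\lambda)\ge v_{\ell_i}(\lambda')$ and in the variable $y$ otherwise. The total cost is $q^{(r-1)/2}$.

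On each resulting piece, the larger of the two valuations is fixed at every $\ell_i\ne\ell_*$. At any prime where the two valuations differ, including $\ell_*$, the smaller one equals the valuation of $s$. Hence $\lambda'$ is fixed, and $\lambda$ is fixed up to a power of $\ell_*$.

Since $\lambda>\lambda'$, multiplying $\lambda$ by $\ell_*$ multiplies $|\lambda\pm\lambda'|$ by at least $3/2$. So each piece contains at most two pairs, and (1.5) follows. ∎

We turn to the Riesz product. Let $E_m$ denote averaging over the translates by multiples of $\ell^{-m}$. Then

$$E_mf_m=f_m,\qquad E_{m+1}f_m=0.$$

**Lemma 6.** *Let $b_m$, $m\ge0$, be real measurable functions, all but finitely many of them zero, with*

$$|b_m|\le1,\qquad E_mb_m=b_m,\qquad E_{m+1}b_m=0.\tag{1.10}$$

*Put $\rho_m=\prod_{j\ge m}(1+b_j)$ and $\rho=\rho_0$. Then $\rho$ is a probability density, $E_m\rho=\rho_m$, and*

$$\|f\|_+\ge\sum_m\int\rho_{m+1}b_m\operatorname{Re}f_m,\tag{1.11}$$

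$$\int\rho\log\rho\le\sum_m\int\rho_{m+1}b_m^2.\tag{1.12}$$

*Proof.* The function $\rho_{m+1}$ has period $\ell^{-m-1}$, so $E_{m+1}\rho_m=\rho_{m+1}$. By induction $E_m\rho=\rho_m$, and in particular $\int\rho=1$. Next,

$$\int\rho\operatorname{Re}f_m=\int\rho_{m+1}(1+b_m)\operatorname{Re}f_m=\int\rho_{m+1}b_m\operatorname{Re}f_m.$$

Summing over $m$ gives (1.11). Similarly,

$$\int\rho\log(1+b_m)=\int\rho_{m+1}(1+b_m)\log(1+b_m)\le\int\rho_{m+1}(b_m+b_m^2)=\int\rho_{m+1}b_m^2.$$

Summing again gives (1.12). ∎

**Proposition 7.** *Let $0<\beta<1/(4r)$. If $R$ of the rows of $f$ satisfy $\|f_m\|_2\ge\sigma>0$, then*

$$\|f\|_+\ge c\,\sigma R^{1/2+\beta}.\tag{1.13}$$

*Proof.* By (1.4), we may assume that $R$ is large. Let $I$ be the set of indices of these $R$ rows. Let $q$ be the least even integer with $q\ge R^{2\beta}$, and put $\varepsilon=(q/R)^{1/2}$. For $m\in I$ define

$$g_m=\frac{\operatorname{Re}f_m}{\|f_m\|_2},\qquad G_m=\big\{x\ \big|\ |g_m(x+j\ell^{-m-1})|\le1/\varepsilon\ \text{ for }0\le j<\ell\big\}.$$

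The set $G_m$ has period $\ell^{-m-1}$. So the functions

$$b_m=\varepsilon g_m1_{G_m}\quad(m\in I),\qquad b_m=0\quad(m\notin I)$$

satisfy (1.10). Let $D=\sum_m\int\rho_{m+1}b_m^2$. Lemma 6 gives

$$\|f\|_+\ge\sigma D/\varepsilon,\qquad\int\rho\log\rho\le D.\tag{1.14}$$

It is enough to show that $D\ge q/100$, because $q/\varepsilon=(qR)^{1/2}\ge R^{1/2+\beta}$.

Consider

$$Q=\sum_{m\in I}\Big(g_m^2-\frac12\Big)=\frac12\sum_{m\in I}\frac{|f_m|^2-\|f_m\|_2^2}{\|f_m\|_2^2}+\frac12\operatorname{Re}\sum_{m\in I}\frac{f_m^2}{\|f_m\|_2^2}.$$

Both sums on the right have the form treated in Proposition 5, with $\sum|c_{\lambda,\lambda'}|^2\le R$. Since $2\beta r<1/2$,

$$\|Q\|_q\le Cq^r(\log q)^CR^{1/2}=o(R).\tag{1.15}$$

Also, by (1.3),

$$\varepsilon\|g_m\|_q\le q^{r/2}R^{-1/2}=o(1).\tag{1.16}$$

Let $B$ be the set of $x$ for which either $|Q(x)|>R/4$, or $x\notin G_m$ for some $m\in I$. For large $R$, Markov's inequality with (1.15) and (1.16) gives

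$$|B|\le(1+\ell R)e^{-2q}\le e^{-q}.\tag{1.17}$$

Outside $B$ we have $\sum b_m^2\ge\varepsilon^2R/4=q/4$.

Suppose that $D<q/100$. Jensen's inequality on $B$ and on its complement gives

$$\int\rho\log\rho\ \ge\ \Big(\int_B\rho\Big)\log\frac1{|B|}-\log2.$$

With (1.14) and (1.17), this shows that $\int_B\rho\le1/2$. On the other hand,

$$\int\rho\,b_m^2=\int\rho_mb_m^2\le2\int\rho_{m+1}b_m^2.$$

Therefore

$$2D\ge\int_{\mathbb T\setminus B}\rho\sum_mb_m^2\ge\frac q8,$$

a contradiction. ∎

The last ingredient is a standard inequality of Littlewood–Blei type (see [B]).

**Lemma 8.** *Let $1\le s\le2$ and $\frac1p=\frac12+\frac1r\big(\frac1s-\frac12\big)$. Every finite array $(a_{n_1,\dots,n_r})$ satisfies*

$$\|a\|_p\le\prod_{i=1}^r\Big(\sum_{n_i}\Big(\sum_{n_j,\ j\ne i}|a_{n_1,\dots,n_r}|^2\Big)^{s/2}\Big)^{1/(sr)}.\tag{1.18}$$

*Proof.* For each $i$, consider the iterated norm with exponent $s$ in the $i$-th variable and exponent $2$ in the others, taken in the natural order. By Hölder's inequality for iterated norms, $\|a\|_p$ is at most the geometric mean of these $r$ norms. Since $s\le2$, Minkowski's inequality lets us move the $i$-th summation to the outside. ∎

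*Proof of Theorem 1.* We may assume $p<2$. Define $s$ as in Lemma 8. The hypothesis on $p$ says that $1/s<1/2+1/(4r)$. Choose $\beta<1/(4r)$ with $1/s<1/2+\beta$.

By Proposition 7, the $R$-th largest of the numbers $\|f_m\|_2$ is at most $CR^{-1/2-\beta}\|f\|_+$. Hence

$$\Big(\sum_m\|f_m\|_2^s\Big)^{1/s}\le C\|f\|_+.$$

This holds for the rows with respect to each $\ell\in S$, so (1.18) gives (0.6). ∎

## 2. Sums of two powers and the critical exponent

In this section we prove Theorem 2. By (1.4), we may assume that $M$ is large. Put

$$k=\lceil(\log M)^8\rceil.\tag{2.1}$$

We will use only every $k$-th row in the Riesz product, and average over the intermediate digits of $x$. Such averaging comes from Host's work [H] on $\times2,\times3$. It controls the second moment of a row at once. For the fourth moment we need the following count.

**Proposition 9.** *For every integer $s$, the congruence*

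$$\ell'^{\,b}+\ell'^{\,c}\equiv s\pmod{\ell^k},\qquad0\le b,c\le M,\tag{2.2}$$

*has at most $C(\log M)^6$ solutions $(b,c)$.*

The proof uses an auxiliary polynomial, in the manner of Gelfond–Schneider and Bombieri–Pila [B-P]. We write $v=v_\ell$, and recall the elementary bound

$$v(\ell'^{\,n}-1)\le C\log M\qquad(0<n\le2M).\tag{2.3}$$

We also need a special case of the estimate for $\ell$-adic linear forms in logarithms.

**Theorem (Yu [Y]).** *Let $H\ge3$, and let $\xi$ be a nonzero rational number whose numerator and denominator are at most $H$ in absolute value. If $|n|\le M$ and $\xi\ell'^{\,n}\ne1$, then*

$$v(\xi\ell'^{\,n}-1)\le C(\ell,\ell')\log H\log M.\tag{2.4}$$

**Lemma 10.** *Let $\Phi\in\mathbb Z_\ell[[z]]$, and let $\beta_1,\dots,\beta_J\in\ell\mathbb Z\cap[-M,M]$ be distinct. Suppose that $v(\Phi(\beta_i))\ge J+J\log_\ell(2M)$ for all $i$. Then $v(\Phi'(\beta_i))\ge J-1$ for all $i$.*

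*Proof.* Put $\Phi_0=\Phi$ and

$$\Phi_i(z)=\frac{\Phi_{i-1}(z)-\Phi_{i-1}(\beta_i)}{z-\beta_i}\in\mathbb Z_\ell[[z]].$$

At each step, the lower bound for the valuations at the remaining points drops by at most $\log_\ell(2M)$. So the coefficients $\Phi_{i-1}(\beta_i)$ in the identity

$$\Phi(z)=\sum_{i=1}^J\Phi_{i-1}(\beta_i)\prod_{j<i}(z-\beta_j)+\Phi_J(z)\prod_{j\le J}(z-\beta_j)$$

are divisible by $\ell^J$. Differentiate, and use that each $z-\beta_j$ is divisible by $\ell$ when $z\in\ell\mathbb Z$. ∎

*Proof of Proposition 9.* Set

$$d=\lceil(\log M)^3\rceil,\qquad J=\lfloor d^2/2\rfloor,\qquad H=M^{7d}.$$

First consider solutions with $|b-c|\le\log_2H$. Given $n=b-c$, the congruence reads $\ell'^{\,c}(\ell'^{\,n}+1)\equiv s$. Here $v(\ell'^{\,n}+1)\le C\log H\le k/2$, so (2.3) shows that $c$ is determined. There are thus $O((\log M)^4)$ such solutions.

Now fix $T\ge1$ with $\theta=\ell'^{\,T}\equiv1\pmod{\ell^2}$, and let $\omega$ be the $\ell$-adic logarithm of $\theta$. It suffices to show that each residue class of $(b,c)$ modulo $\ell T$ contains fewer than $J$ solutions with $|b-c|>\log_2H$.

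Suppose that some class contains $J$ of them. Let $(b_0,c_0)$ be one of these, and write all $J$ as

$$b_i=b_0+T\beta_i,\qquad c_i=c_0+T\gamma_i,\qquad\beta_i,\gamma_i\in\ell\mathbb Z\cap[-M,M].$$

By (2.3), the value of $b$ in a solution determines $c$. So the $\beta_i$ are distinct. With $\kappa=\ell'^{\,b_0-c_0}\in\mathbb Z_\ell^\times$, the congruence (2.2) becomes

$$\theta^{\gamma_i}\equiv1-\kappa(\theta^{\beta_i}-1)\pmod{\ell^k}.$$

Define

$$\varphi(z)=\omega^{-1}\log\big(1-\kappa(\exp(\omega z)-1)\big).$$

Since $v(\omega)\ge2$, the numbers $\omega^{j-1}/j!$ and $\omega^{j-1}/j$ lie in $\mathbb Z_\ell$ for all $j\ge1$. Hence $\varphi\in\mathbb Z_\ell[[z]]$. Taking logarithms in the congruence, and differentiating $\varphi$, we find

$$\varphi(\beta_i)\equiv\gamma_i,\qquad\varphi'(\beta_i)\equiv-\ell'^{\,b_i-c_i}\pmod{\ell^{k-v(\omega)}}.\tag{2.5}$$

By Siegel's lemma, there is a nonzero $P\in\mathbb Z[z,y]$ that vanishes at all the points $(\beta_i,\gamma_i)$, has degree less than $d$ in each variable, and has coefficients bounded by $d^2M^{2d}$. Every partial derivative of $P$, of any order, takes integer values of absolute value at most $H$ at these points.

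We claim that if a partial derivative $P_*$ vanishes at all $J$ points, then so do $\partial_zP_*$ and $\partial_yP_*$. By induction, all derivatives of $P$ then vanish at these points, which is impossible.

To prove the claim, let $\Phi(z)=P_*(z,\varphi(z))$. By (2.5),

$$v(\Phi(\beta_i))\ge k-v(\omega)\ge J+J\log_\ell(2M),$$

so Lemma 10 applies. Let $A$ and $B$ be the values of $\partial_zP_*$ and $\partial_yP_*$ at $(\beta_i,\gamma_i)$. Lemma 10 and (2.5) give

$$v\big(A-B\ell'^{\,b_i-c_i}\big)\ge J-1.\tag{2.6}$$

If exactly one of $A,B$ is zero, the left side is at most $\log_\ell H$. If neither is zero, then $A\ne B\ell'^{\,b_i-c_i}$, because $|b_i-c_i|>\log_2H$. In that case (2.4) bounds the left side by $C\log H\log M$.

Both bounds are $O((\log M)^5)$, whereas $J$ has order $(\log M)^6$. This contradicts (2.6). Hence $A=B=0$, which proves the claim. ∎

**Proposition 11.** *Let $f$ be as in Theorem 2, and let $f_m$ be its rows with respect to $\ell$. Then*

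$$\sum_m\|f_m\|_2\le C(\log M)^{11}\|f\|_+.\tag{2.7}$$

*Proof.* Fix $x$ and $m$. As a function of $j$ modulo $\ell^k$,

$$f_m(x+j\ell^{-m-k})=\sum_{n=0}^Ma_n'\,e(\ell'^{\,n}j/\ell^k),\qquad\sum|a_n'|^2=\|f_m\|_2^2.$$

The residues $\pm\ell'^{\,n}$ are distinct, by (2.3). Therefore, at every point,

$$E_{m+k}(\operatorname{Re}f_m)^2=\tfrac12\|f_m\|_2^2.$$

By Proposition 9 and the Cauchy–Schwarz inequality,

$$E_{m+k}|f_m|^4\le C(\log M)^6\|f_m\|_2^4.$$

Hölder's inequality now gives the pointwise bound

$$E_{m+k}|\operatorname{Re}f_m|\ge c(\log M)^{-3}\|f_m\|_2.\tag{2.8}$$

Choose a residue class $I$ modulo $k$ with $\sum_{m\in I}\|f_m\|_2\ge k^{-1}\sum_m\|f_m\|_2$. For $m\in I$ put

$$s_m=\operatorname{sign}\operatorname{Re}f_m,\qquad b_m=\tfrac12(s_m-E_{m+1}s_m),$$

and put $b_m=0$ otherwise. These functions satisfy (1.10).

For $m\in I$, the function $\rho_{m+1}=\rho_{m+k}$ has period $\ell^{-m-k}$ and integral one. Since $E_{m+1}f_m=0$, we obtain from (2.8)

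$$\int\rho_{m+1}b_m\operatorname{Re}f_m=\frac12\int\rho_{m+k}\,|\operatorname{Re}f_m|\ge c(\log M)^{-3}\|f_m\|_2.$$

Summing over $m\in I$ and using (1.11) and (2.1), we get (2.7). ∎

Proposition 11 also holds with $\ell$ and $\ell'$ interchanged. Theorem 2 follows from Lemma 8 with $r=2$ and $s=1$. ∎

## 3. The example

For completeness we recall the standard random construction, which shows how far Theorems 1 and 2 could be improved.

**Proposition 12.** *For every $M\ge2$ there is a polynomial $f$ with coefficients $\pm1$ on the set $\{\ell_1^{n_1}\cdots\ell_r^{n_r}\mid0\le n_i<M\}$, and no other frequencies, such that*

$$\|f\|_\infty\le CM^{(r+1)/2}.\tag{3.1}$$

*Proof.* By the Salem–Zygmund inequality [S-Z], a sum of $N$ exponentials with distinct frequencies in $[1,Y]$ has supremum at most $C(N\log Y)^{1/2}$ for some choice of signs. Here $N=M^r$ and $\log Y\le CM$. ∎

This polynomial has $\|\hat f\|_p=M^{r/p}$. Hence $\Lambda_S$ is not $p$-Sidon for any $p<2r/(r+1)$, and the exponent $4/3$ in Theorem 2 cannot be lowered.

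*Remark 12.1.* Let $\operatorname{Sid}(X)$ be the best constant in (0.3) for $p=1$ and $\Lambda=\{2^m3^n\le X\}$. This set has $O((\log X)^2)$ elements. Proposition 12, Theorem 2 and Hölder's inequality give, for large $X$,

$$c(\log X)^{1/2}\le\operatorname{Sid}(X)\le C(\log X)^{1/2}(\log\log X)^{11}.\tag{3.2}$$

## References

[B] R. Blei, *Analysis in Integer and Fractional Dimensions*, Cambridge Univ. Press, 2001.

[B-L] D. Bilyk and M. Lacey, On the small ball inequality in three dimensions, *Duke Math. J.* **143** (2008), 81–115.

[B-P] E. Bombieri and J. Pila, The number of integral points on arcs and ovals, *Duke Math. J.* **59** (1989), 337–357.

[C] M.-C. Chang, The Erdős–Szemerédi problem on sum set and product set, *Ann. of Math.* **157** (2003), 939–957.

[E-R] R. E. Edwards and K. A. Ross, $p$-Sidon sets, *J. Funct. Anal.* **15** (1974), 404–427.

[Ev] J.-H. Evertse, On sums of $S$-units and linear recurrences, *Compositio Math.* **53** (1984), 225–244.

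[F-Q-Q1] A. Fan, H. Queffélec and M. Queffélec, The Furstenberg set and its random version, arXiv:2104.08944.

[F-Q-Q2] A. Fan, H. Queffélec and M. Queffélec, Old and new results on the Furstenberg sets, preprint.

[G-V] R. F. Gundy and N. Th. Varopoulos, A martingale that occurs in harmonic analysis, *Ark. Mat.* **14** (1976), 179–187.

[H] B. Host, Nombres normaux, entropie, translations, *Israel J. Math.* **91** (1995), 419–428.

[J-W] G. W. Johnson and G. S. Woodward, On $p$-Sidon sets, *Indiana Univ. Math. J.* **24** (1974), 161–167.

[L-R] P. Lefèvre and L. Rodríguez-Piazza, $p$-Rider sets are $q$-Sidon sets, *Proc. Amer. Math. Soc.* **131** (2003), 1829–1838.

[Li] J. E. Littlewood, On bounded bilinear forms in an infinite number of variables, *Quart. J. Math.* **1** (1930), 164–174.

[Ri] E. Rio, Moment inequalities for sums of dependent random variables under projective conditions, *J. Theoret. Probab.* **22** (2009), 146–163.

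[Ro] L. Rodríguez-Piazza, Caractérisation des ensembles $p$-Sidon p.s., *C. R. Acad. Sci. Paris Sér. I* **305** (1987), 237–240.

[S-Z] R. Salem and A. Zygmund, Some properties of trigonometric series whose terms have random signs, *Acta Math.* **91** (1954), 245–301.

[Y] K. Yu, $p$-adic logarithmic forms and group varieties. III, *Forum Math.* **19** (2007), 187–280.
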